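\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\NN{{\mathbb N}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\fm{{\mathfrak m}}
\newcommand\sM{{\mathsf M}}
\newcommand\sC{{\mathsf C}}
\newcommand\sE{{\mathsf E}}
\newcommand\sR{{\mathsf R}}
\newcommand\p{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-existence of renormalized solutions]
{Boltzmann equation without angular cutoff in a host medium:
non-existence of renormalized solutions}
\author{Claude}
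\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 35D99, 76P05, 82C40, 28A75}
\keywords{Boltzmann equation, Landau equation, non-cutoff cross sections,
renormalized solutions, defect measure, Besicovitch sets.}

\begin{abstract}
The large data solutions of Alexandre and Villani for the non-cutoff Boltzmann
equation, and of Villani for the Landau equation, satisfy the renormalized
equation up to a non-negative defect measure. We show that this measure cannot
be removed when the gas also collides with a fixed Maxwellian host. For every
inverse power law, and for the Landau equation with Coulomb interaction, we
construct a positive, time independent host density of arbitrarily small mass,
and small smooth initial data, for which no renormalized solution exists. For
the linear Boltzmann equation we obtain a bounded solution with non-zero defect
measure, and the host has finite entropy if the angular singularity is strong.
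The proof combines the coercivity of the collision operator with sets of
Besicovitch type. The equation without host is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the defect measure in the large data theory of kinetic
equations with long-range interactions. Under Grad's cutoff assumption, DiPerna
and Lions \cite{DL89} constructed global renormalized solutions. Without
cutoff, the solutions of Villani \cite{Vil} and Alexandre--Villani \cite{AV02}
satisfy the renormalized equation only up to an unknown non-negative measure.
These works leave open whether the measure is really present or only reflects
a weakness of the compactness method. To our knowledge, no example with a
non-zero measure is known, even for the linear Boltzmann equation.

We answer the question for a gas in a host medium: the measure is present, and
no choice of solution avoids it.

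Consider, for $x\in\TT^3=(\RR/\mathbb Z)^3$ and $v\in\RR^3$,
\begin{equation}\label{eq}
\p_tf+v\cdot\nabla_xf=\nu\,Q(f,f)+\rho(x)\,Q(\mu,f),\qquad f|_{t=0}=f_0 .
\end{equation}
Here $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and $\rho\ge0$ is the given density of
the host. We take $\nu=1$ for the nonlinear equation and $\nu=0$ for the linear
one. The Boltzmann operator is
\[
Q(g,f)=\int_{\RR^3}\int_{\mathbb S^2}B\,(g'_*f'-g_*f)\,d\sigma dv_*,\qquad
v',\,v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
With $\theta$ the angle between $v-v_*$ and $\sigma$, we assume that $B$ is
supported in $0<\theta\le\pi/2$ and that
\begin{equation}\label{hypB}
B=|v-v_*|^\gamma b(\cos\theta),\quad b(\cos\theta)\sim\theta^{-2-2s},\quad
0<s<1,\quad -3<\gamma<2-2s .
\end{equation}
All inverse power laws, for which $\gamma=1-4s$, are included. We also treat
the Landau operator
$Q(g,f)=\nabla_v\cdot\big((A*g)\nabla_vf-(\nabla\cdot A*g)f\big)$, where
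\begin{equation}\label{hypL}
A(z)=|z|^\gamma\big(|z|^2I-z\otimes z\big),\qquad -3\le\gamma<0,\qquad s:=1 .
\end{equation}

Let us recall the renormalized formulation of \cite{AV02,Vil}. For $\lambda>0$
put
\[
u=u_\lambda=\frac f{\lambda+f},\qquad g=\nu f+\rho\mu .
\]
For smooth solutions, the chain rule gives
\begin{equation}\label{ren}
\p_tu+v\cdot\nabla_xu=Q(g,u)-u^2\,S*g+\cG(g,u)+\fm_\lambda
\end{equation}
with $\fm_\lambda=0$. In the Boltzmann and Landau cases respectively,
\[
\cG(g,u)=\iint B\,g'_*\,\frac{(u'-u)^2}{1-u'}\,d\sigma dv_*,\qquad
\cG(g,u)=\frac{2\,(A*g)\nabla_vu\cdot\nabla_vu}{1-u}.
\]
In the first case $S*g=\iint B(g'_*-g_*)\,d\sigma dv_*$, and
$S=C_b|z|^\gamma$ by the cancellation lemma of \cite{ADVW}. In the second case
$S=2(\gamma+3)|z|^\gamma$, or $S=8\pi\delta_0$ if $\gamma=-3$. The term
$Q(g,u)$ is defined by duality, see Proposition \ref{prop-Q}.

We call $f\ge0$ a \emph{renormalized solution with defect measure} of
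\eqref{eq} on $[0,T)$ if the following two conditions hold.
\begin{itemize}
\item For almost every $t$,
\begin{equation}\label{apriori}
\iint f(t)\,dxdv=\iint f_0\,dxdv,\qquad
\iint f(t)\log\frac{f(t)}\mu\,dxdv\le\iint f_0\log\frac{f_0}\mu\,dxdv .
\end{equation}
\item For every $\lambda>0$, the function $\cG(g,u)$ is locally integrable on
$[0,T)\times\TT^3\times\RR^3$, and there is a Radon measure $\fm_\lambda\ge0$
on this set such that \eqref{ren} holds in the sense of distributions, with
initial value $f_0/(\lambda+f_0)$. In the Landau case we ask that
$\nabla_vu\in L^2_{loc}$, which is natural since our hosts satisfy
$\inf\rho>0$.
\end{itemize}
The relations \eqref{apriori} are the conservation of mass and the $H$-theorem
for \eqref{eq}. We call $f$ a \emph{renormalized solution} if all the
$\fm_\lambda$ vanish.

\begin{theo}\label{theo1}
Assume \eqref{hypB} or \eqref{hypL}, and let $\nu\in\{0,1\}$. For any
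$T,\varepsilon>0$ and $k\in\NN$, there exist
\[
\rho\in L^1(\TT^3)\cap C^\infty(\{x_3\ne0\}),\qquad \inf\rho>0,\qquad
\|\rho\|_{L^1}\le\varepsilon,
\]
and $0\le f_0\in C_c^\infty(\RR^3_v)$ with $\|f_0\|_{C^k}\le\varepsilon$, such
that \eqref{eq} has no renormalized solution on $[0,T)$. More precisely, there
is $\lambda>0$ such that every renormalized solution with defect measure
satisfies
\[
(\fm_\lambda+\fm_{\lambda/2})\big(\{x_3=0\}\big)>0 .
\]
\end{theo}

For the linear equation the host can be taken more integrable, and we exhibit a
solution that carries the defect.

\begin{theo}\label{theo2}
Let $\nu=0$. The density in Theorem \ref{theo1} can be chosen so that
\[
\int_{\TT^3}\rho\,\log^r(2+\rho)\,dx<\infty\qquad\text{for all }0\le r<2s .
\]
In the case \eqref{hypB}, the problem then has a renormalized solution with
defect measure such that $f\le C\mu$. It is an almost everywhere limit of
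solutions with angular cutoff, and its defect measure is not zero.
\end{theo}

If $s>1/2$, the host $\rho\mu$ in Theorem \ref{theo2} has finite mass, energy
and entropy. Being a local Maxwellian, it has no entropy dissipation, and it
stays away from vacuum. So these bounds on the first argument of $Q$ do not
imply that the defect measure vanishes.

We stress two limitations. First, we do not settle the original problem, in
which $\rho=0$. Our construction uses the fact that the host is not deflected
by the gas. Second, we prove existence of solutions with defect measure only in
the case stated in Theorem \ref{theo2}. Theorem \ref{theo1} does not rely on
such an existence result.

We next discuss earlier work. When a velocity Laplacian with constant
coefficient is added to the cutoff equation, renormalized solutions exist
\cite{DL88}. For the Landau equation, compactness was proved by Lions
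\cite{Lio}, and the defect measure appeared in \cite{Vil}. It was then carried
along in the theory of long-range interactions \cite{AV02}, in the Landau
approximation \cite{AV04}, for the Vlasov--Maxwell--Boltzmann system
\cite{ASR}, and in bounded domains \cite{JZ}. A recent preprint of Luo and Nie
\cite{LN} states that the measure can be removed for the equation without host,
in the whole space, for inverse power laws with $0\le\gamma\le1$. We do not use
that work, and it concerns a different equation. Theorem \ref{theo1} covers the
power singularities in that range, and shows that on the torus such a
conclusion fails after adding an arbitrarily small host.

Loss of the chain rule through a cascade to small scales is well known for
transport by rough vector fields \cite{Aiz,Dep,DEIJ}. For diffusions with
unbounded weights, it is related to the examples of Zhikov \cite{Zhi}. In
\eqref{eq} there is no force field, and the only rough coefficient is a scalar
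independent of $t$ and $v$. The cascade has to be produced by the collisions
themselves, although they dissipate.

Our strategy is to make the collisions almost reversible. We borrow two ideas.
The first is that heat can be moved almost reversibly through many contacts
between parts of nearly equal temperature, see \cite{MP}. For us the
temperature is the value of $f$, and the parts are sets of velocities. The
second is Falconer's digital sundial \cite{Fal}, a set which is visible from
prescribed directions and almost invisible from the others. It was used for
mirrors in \cite{BK}. A host concentrated on such a set couples only those
velocities at which $f$ has nearly the same value. In this way a thin layer of
host doubles the frequency of an oscillation in $v$ with a very small loss. We
pile up infinitely many layers against the plane $x_3=0$, where the oscillation
arrives with infinite frequency. The argument is carried out on test functions.
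Of the collision operator it needs essentially only the local equivalence of
its Dirichlet form with the $H^s$ norm, which we take from Alexandre, Morimoto,
Ukai, Xu and Yang \cite{AMUXY}. This is why it applies to every weak solution.

Section \ref{sec2} collects the estimates on $Q$. The layers are built in
Section \ref{sec3}. In Section \ref{sec4} we define $\rho$ and $f_0$ and study
a solution on both sides of the plane. The theorems are proved in Section
\ref{sec5}, apart from the existence statement, which is in the Appendix.

\smallskip
{\bf Notations:} We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for the
two-sided bound. Constants may depend on the collision operator, on $T$ and on
cutoff functions fixed once and for all. They do not depend on the other
parameters of the construction. The ball $\{|v|\le R\}$ is denoted by $B_R$,
and $\la v\ra=(1+|v|^2)^{1/2}$.

\section{Estimates of the collision operator in velocity space}\label{sec2}

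Fix $\chi_1\in C_c^\infty(B_6)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B_5$.
For functions $g\ge0$ and $0\le u<1$ of the velocity, set
\[
\Lambda_g=\int g\,\la v\ra^{(\gamma+2s)^+}dv,\qquad
\cN(u)=1+\|\chi_1u\|_{H^s}.
\]

\begin{prop}\label{prop-Q}
Assume \eqref{hypB} or \eqref{hypL}. Then
\begin{align}
|\la Q(g,u),\varphi\ra|+\int|\varphi|\,S*g\,dv
&\le C_R\,\Lambda_g\|\varphi\|_{C^2},&&\varphi\in C_c^2(B_R),\label{Q1}\\
\cN(u)^2&\lesssim1+\int_{B_6}\cG(\mu,u)\,dv,\label{Q2}\\
|\la Q(\mu,u),\varphi\ra|&\lesssim\cN(u)\,\|\varphi\|_{H^s},
&&\varphi\in C_c^2(B_4).\label{Q3}
\end{align}
\end{prop}

In the Boltzmann case we use the following consequence of the bounds on the
non-isotropic norm in \cite[Section 2]{AMUXY}. Put
\[
\cD(\phi)=\iiint B\mu_*(\phi'-\phi)^2,\qquad
\cL_1\phi=-\mu^{-1/2}Q(\mu,\mu^{1/2}\phi).
\]
The operator $\cL_1$ is symmetric and non-negative. For $\phi\in L^2$ supported
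in $B_6$,
\begin{equation}\label{coer}
\cD(\phi)+\|\phi\|_{L^2}^2\sim\|\phi\|_{H^s}^2,\qquad
(\cL_1\phi,\phi)_{L^2}\lesssim\|\phi\|_{H^s}^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-Q}]
The bound on $S*g$ follows from the form of $S$. In the Landau case,
\[
\la Q(g,u),\varphi\ra
=\int u\,\big((A*g):\nabla^2\varphi+2(\nabla\cdot A*g)\cdot\nabla\varphi\big)dv,
\]
which gives \eqref{Q1}. The matrix $A*\mu$ is smooth and positive definite,
which gives \eqref{Q2} and \eqref{Q3}.

In the Boltzmann case, by definition,
\[
\la Q(g,u),\varphi\ra=\iint g_*u\Big(\int B(\varphi'-\varphi)\,d\sigma\Big)dvdv_*.
\]
Write $z=v-v_*$, so that $|v'-v|=|z|\sin(\theta/2)$. The part $|v'-v|\le1$ of
the inner integral vanishes unless $|v|\le R+1$. By Taylor's formula and the
symmetry around the axis $z$, it is bounded by
\[
C\|\varphi\|_{C^2}|z|^\gamma(|z|+|z|^2)\int_0^{\min(\pi/2,\pi/|z|)}\theta^{1-2s}d\theta
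\lesssim\|\varphi\|_{C^2}|z|^\gamma\la z\ra^{2s}.
\]
For the other part, the change of variables $v\to v'$ has Jacobian comparable
to $1$, and $|v'-v_*|\sim|z|$. Hence
\begin{equation}\label{far}
\iint B\,{\bf 1}_{|v'-v|\ge1}\big(|\varphi'|+|\varphi|\big)\,d\sigma dv
\lesssim\int|\varphi|\,|z|^\gamma\la z\ra^{2s}dv .
\end{equation}
Since $\int_{B_{R+1}}|z|^\gamma\la z\ra^{2s}dv\le C_R\la v_*\ra^{\gamma+2s}$,
we obtain \eqref{Q1}.

Next, $(\chi_1u)'-\chi_1u=\chi_1'(u'-u)+u(\chi_1'-\chi_1)$. Exchanging pre- and
post-collisional velocities in the first term, we find
\[
\cD(\chi_1u)\le2\iiint B\mu'_*\chi_1^2(u'-u)^2+2\cD(\chi_1).
\]
Thus \eqref{Q2} follows from \eqref{coer}.

Finally,
$\la Q(\mu,\chi_1u),\varphi\ra=-(\cL_1(\mu^{-1/2}\chi_1u),\mu^{1/2}\varphi)_{L^2}$.
This is bounded by $C\|\chi_1u\|_{H^s}\|\varphi\|_{H^s}$, by the
Cauchy--Schwarz inequality and \eqref{coer}. The function $(1-\chi_1)u$ is
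supported at distance at least $1$ from $B_4$. By \eqref{far}, it contributes
at most $C\|\varphi\|_{L^1}$. This proves \eqref{Q3}.
\end{proof}

We will also need the averaging lemma in the following form
\cite[Theorem 1.1.8]{BGP}.

\begin{lemm}\label{lem-av}
Let $u_k$ be bounded in $L^\infty_{loc}$ and satisfy
$(\p_t+v\cdot\nabla_x)u_k=\sum_{|\beta|\le2}\p_v^\beta m_{k,\beta}$, where the
measures $m_{k,\beta}$ are locally bounded uniformly in $k$. Then
$\int u_k\varphi(v)\,dv$ is relatively compact in $L^1_{loc}$ for each
$\varphi\in C_c^\infty$.
\end{lemm}

\section{Layers with small dissipation}\label{sec3}

In this section the variables are a depth $z$, a transversal position
$x\in\TT$ and a slope $p\in\RR$. Later they will be $x_3$, $x_1$ and $v_1/v_3$.
Sobolev norms are taken in $p$. Fix $\chi\in C_c^\infty(0,1)$ with
$0\le\chi\le1$ and $\chi=1$ on $[1/4,3/4]$. Fix also a non-zero
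$h\in C_c^\infty(0,1)$ with $|h|\le1$ and $\int h=0$. We extend $h$ with period
$1$ and set $h_j(p)=h(2^jp)$.

Let $\psi_\pm$ be functions of $p$. A \emph{layer} of thickness $Z$ from
$\psi_-$ to $\psi_+$ consists of $0\le\varrho\in C_c^\infty((0,Z)\times\TT)$
and of functions $\psi,\Xi,e$ on $[0,Z]\times\TT\times\RR$ such that
\begin{equation}\label{layer}
(\p_z+p\,\p_x)\psi=\varrho\,\Xi+e,\qquad\psi|_{z=0}=\psi_-,\qquad
\psi|_{z=Z}=\psi_+ .
\end{equation}
We require that $|\psi|\le20$, and that $\psi$ and its $p$-derivatives are
bounded and Lipschitz. The mass, cost, error and roughness of the layer are
\begin{align*}
\sM&=\iint\varrho\,dxdz,&
\sC&=\iint\varrho\,\big(\|\psi\|_{H^s}^2+\|\Xi\|_{H^{-s}}^2\big)dxdz,\\
\sE&=\iint\!\!\int_0^1|e|\,dpdxdz,&
\sR&=\max\big\{Z,\ \|\varrho\|_{L^\infty},\ \|\psi\|_{L^\infty_{z,x}C^2_p}\big\}.
\end{align*}
When layers are placed one after the other, $Z$, $\sM$, $\sC$ and $\sE$ add up.

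\begin{prop}\label{prop-layer}
Let $0<s\le1$. For every $j\ge2$ there is a layer from $\chi h_j$ to
$\chi h_{j+1}$, with $\psi=\chi h_{j+1}$ for $Z-1\le z\le Z$, such that
\[
\sC+\sE\lesssim j^{-2},\qquad\sM\lesssim j^C2^{-2sj},\qquad
\log\sR\lesssim j^C2^j .
\]
\end{prop}

The proof takes the rest of the section.

\subsection{Obstacles with prescribed visibility}

Let $P_0,P_1\subset[0,1]$ be closed sets at distance at least $2d$, with
$0<d\le1/2$. We want obstacles that are missed by most lines with slope in
$P_0$, and hit a nearly constant number of times by lines with slope in $P_1$.
The first lemma is a quantitative sundial. It uses the dyadic form of the
Besicovitch construction, as in \cite{Saw,Kei}.

\begin{lemm}\label{lem-blind}
Let $1/\beta\in\NN$, $\beta\le d$ and $0<w\le\beta2^{-2/\beta}$. There is
$X:[0,1)\to[0,2]$ such that
\begin{gather}
\int_{P_0}\big|\{y\in\RR:\ |y+p\tau-X(\tau)|\le2w\text{ for some }\tau\}\big|\,dp
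\le7\beta,\label{bl1}\\
\int_{P_1}\big|\{(\tau,\tau'):\ |X(\tau)-X(\tau')-p(\tau-\tau')|\le2w\}\big|\,dp
\le40\,w/d.\label{bl2}
\end{gather}
\end{lemm}

\begin{proof}
Let $c_0<\dots<c_{n-1}$ be the points of $\beta\mathbb Z\cap[0,1]$ at distance
at least $d$ from $P_1$, and let $c_n=2$. Then $n\le2/\beta$. With
$\{\cdot\}$ denoting the fractional part, put
\[
X(\tau)=c_0\tau+\sum_{i=1}^n(c_i-c_{i-1})2^{-i}\{2^i\tau\},\qquad
\varepsilon_k=\sum_{i>k}(c_i-c_{i-1})2^{-i}.
\]
On a dyadic interval of length $2^{-k}$, $0\le k\le n$, the function $X$ is the
sum of an affine function of slope $c_k$ and a function with values in
$[0,\varepsilon_k]$. Moreover $\varepsilon_n=0$ and
\[
\sum_k2^k\varepsilon_k\le\sum_i(c_i-c_{i-1})\le2 .
\]

The set $P_0$ is covered by at most $1/\beta$ intervals $[c_k,c_{k+1}]$ of
length $\beta$. For $p$ in such an interval, the set in \eqref{bl1} is covered
by $2^k$ intervals of length $\beta2^{-k}+\varepsilon_k+4w$. Its measure is
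therefore at most $5\beta+2^k\varepsilon_k$. Integration in $p$ gives
\eqref{bl1}.

In \eqref{bl2} we integrate in $p$ first. The pairs with
$|\tau-\tau'|\le4w/d$ contribute at most $8w/d$. For any other pair, let
$k\le n$ be the largest integer such that $\tau$ and $\tau'$ lie in one dyadic
interval of length $2^{-k}$. If some $p\in P_1$ satisfies the inequality in
\eqref{bl2}, then $d|\tau-\tau'|\le\varepsilon_k+2w$, and so
$|\tau-\tau'|\le2\varepsilon_k/d$. Hence $k<n$, and $\tau,\tau'$ lie on
opposite sides of the midpoint of that interval. The admissible $p$ have
measure at most $4w/|\tau-\tau'|$. These pairs contribute at most
\[
\sum_k2^k\cdot2\iint_{a,a'>0,\ a+a'\le2\varepsilon_k/d}\frac{4w}{a+a'}\,dada'
=\frac{16w}d\sum_k2^k\varepsilon_k\le\frac{32w}d .\qedhere
\]
\end{proof}

Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\int\zeta=1$.

\begin{lemm}\label{lem-obst}
Let $0<\delta\le1/2$ and $m\in\NN$. There exist $0<w\le d\delta/4$ with
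$\log(1/w)\lesssim d^{-1}\delta^{-9}$, and $n=m/w$ points
$(\tau_i,x_i)\in[0,1]\times\TT$ with $\tau_1\le\dots\le\tau_n$, such that the
following holds. Set $\zeta_i(x)=\zeta((x-x_i)/w)$ and
$N(y,p)=\sum_i\zeta_i(y+p\tau_i)$. Then
\begin{gather}
\big|\{(y,p)\in\TT\times P_0:\ |y+p\tau_i-x_i|\le2w\text{ for some }i\}\big|
\le7\delta^3,\label{ob1}\\
\int_{P_1}\int_\TT\Big(\frac Nm-1\Big)^2dydp\le\frac{|P_1|}m+160\,\delta^6 .\label{ob2}
\end{gather}
\end{lemm}

\begin{proof}
Take $L=\lceil d^{-1}\delta^{-6}\rceil$, $1/\beta=L\lceil\delta^{-3}\rceil$ and
$1/w=L2^{3/\beta}$. Let $X$ be given by Lemma \ref{lem-blind}, and put
$n_0=m/(Lw)\in\NN$. Choose $y_l\in\TT$ and $\tau_{l,i}\in[0,1)$, for $l\le L$
and $i\le n_0$, independently and uniformly at random. Our points are
$(\tau_{l,i},X(\tau_{l,i})+y_l)$, reordered. They lie on $L$ translates of the
graph of $X$, so \eqref{ob1} follows from \eqref{bl1} and $L\beta\le\delta^3$.

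For fixed $(y,p)$, the mean of $N$ is $Ln_0w=m$. Conditioning on the $y_l$, we
get
\[
\operatorname{Var}N\le m+Ln_0^2\int_\TT\Big(\int_0^1
\zeta\Big(\frac{y+p\tau-X(\tau)}w\Big)d\tau\Big)^2dy .
\]
The inner integral is the periodization of a function supported in an interval
of length $4$. Expanding the square, we see that the integral over $\TT$ is at
most $4w$ times the measure appearing in \eqref{bl2}. Therefore
\[
\int_{P_1}\operatorname{Var}N\,dp\le m|P_1|+\frac{160\,m^2}{Ld},
\]
and some realization satisfies \eqref{ob2}.
\end{proof}

\subsection{Exchange between velocities}

The next lemma changes a profile $H$ by a function $G$ of mean zero, provided
that $H$ is nearly constant on the support of $G$. The point is that the cost
is quadratic in the size of $G$.

\begin{lemm}\label{lem-exch}
Let $0<d,\delta\le1/2$, let $m\le1/\delta$ be a positive integer, and let
$|\bar h|\le2$. Let $H$ and $G$ be smooth and $2^{-j}$-periodic, with
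\begin{gather*}
|H|\le2,\qquad|H'|\le\delta/d,\qquad|G|\le\delta,\qquad
\|H\|_{C^2}+\|G\|_{C^2}\le d^{-2},\\
\int_0^1G\,dp=0,\qquad|H-\bar h|\le3\delta\ \text{ on }\supp G .
\end{gather*}
Set $U=\{p\in[0,1]:|H-\bar h|\le6\delta\}$. Then there is a layer from $\chi H$
to $\chi(H+G)$ with $Z\le4$, $\sM=m2^{-2sj}$ and
\[
\sC\lesssim m\delta^2|U|+\sM,\qquad
\sE\lesssim\delta|U|m^{-1/2}+\delta^3,\qquad
\log\sR\lesssim d^{-1}\delta^{-9}.
\]
\end{lemm}

\begin{proof}
{\bf Step 1: functions of the line.} Apply Lemma \ref{lem-obst} to
\[
P_1=[0,1]\cap\supp G\subset U,\qquad P_0=\{p\in[0,1]:|H-\bar h|\ge5\delta\}.
\]
These sets are at distance at least $2d$ because $|H'|\le\delta/d$. Fix smooth
cutoffs $\zeta^{(1)},\zeta^{(5)}$ with values in $[0,1]$, where
$\zeta^{(k)}=1$ on $[-k,k]$ and $\zeta^{(k)}=0$ outside $[-k-1,k+1]$. Put
\[
\tilde H=\bar h+(H-\bar h)\,\zeta^{(5)}\Big(\frac{H-\bar h}\delta\Big),\qquad
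\kappa(y,p)=1-\prod_i\Big(1-\zeta^{(1)}\Big(\frac{y+p\tau_i-x_i}w\Big)\Big).
\]
On $[0,1]$ we have $|\tilde H-H|\le4\cdot{\bf 1}_{P_0}$ and
$|\tilde H-\bar h|\le6\delta\,{\bf 1}_U$. Let $\varpi$ be smooth, with
$\varpi(r)=r$ for $r\le2$, $0\le\varpi'\le1$ and $\varpi\le3$. For
$0\le i\le n$ define
\[
\psi_i(y,p)=\chi\Big(H+\kappa\,(\tilde H-H)+G\,\varpi(N_i/m)\Big),\qquad
N_i=\sum_{l\le i}\zeta_l(y+p\tau_l).
\]
Then
\begin{equation}\label{jump}
\psi_i-\psi_{i-1}=\chi G\,\Big(\frac{\zeta_i(y+p\tau_i)}m-r_i\Big),
\end{equation}
where $r_i\ge0$ and $\sum_ir_i=N/m-\varpi(N/m)\le|N/m-1|$. Also
$|\varpi(N/m)-1|\le|N/m-1|$. By \eqref{ob1}, \eqref{ob2} and the
Cauchy--Schwarz inequality, the norms in $L^1(\TT\times\RR)$ satisfy
\begin{equation}\label{L1}
\|\psi_0-\chi H\|+\|\psi_n-\chi(H+G)\|+\sum_i\|\chi Gr_i\|
\lesssim\delta|U|m^{-1/2}+\delta^3 .
\end{equation}
Since $m$, $1/d$ and $1/\delta$ are at most $1/w$, the derivatives of order at
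most two of the $\psi_i$ are bounded by $w^{-C}$.

{\bf Step 2: free flights.} We use a clock $\tau\in[-1,2]$, which advances with
$z$ except in $n$ thin slabs described in Step 3. Outside these slabs we set
$\varrho=0$, $\Xi=0$ and $\psi=\Psi_\tau(x-p\tau,p)$. Here $\Psi_\tau=\psi_i$
for $\tau_i<\tau<\tau_{i+1}$, with $\tau_0=0$ and $\tau_{n+1}=1$. On $[-1,0]$,
$\Psi_\tau$ is the affine interpolation from $\chi H$ to $\psi_0$. On $[1,2]$,
it is the affine interpolation from $\psi_n$ to $\chi(H+G)$. Then
$e=(\p_z+p\p_x)\psi$ vanishes for $0<\tau<1$, and its $L^1$ norm is controlled
by \eqref{L1}.

{\bf Step 3: collisions.} At $\tau=\tau_i$ we stop the clock and insert a slab
$z_i\le z\le z_i+w'$, with $w'$ to be chosen. Fix a non-decreasing $\Theta$
going from $0$ to $1$, with $\Theta'\in C_c^\infty(0,1)$. In the slab put
\[
\vartheta=\Theta\Big(\frac{z-z_i}{w'}\Big),\qquad K=2^{-2sj}\zeta_i(x),\qquad
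\cP=\exp\big(-K\vartheta(1-\vartheta)|D_p|^{2s}\big).
\]
The operator $\cP$ is the convolution in $p$ with a probability measure, and it
is the identity at both faces of the slab. Let
\[
\phi_0=\psi_{i-1}(x-p\tau_i,p)-\bar h\chi,\qquad
\phi_1=\psi_i(x-p\tau_i,p)-\bar h\chi,\qquad
\phi_\vartheta=(1-\vartheta)\phi_0+\vartheta\phi_1,
\]
and define
\[
\varrho=K\,\p_z\vartheta,\qquad\psi=\bar h\chi+\cP\phi_\vartheta .
\]
This matches the free flights on both sides, and $|\psi|\le20$. The factor
$\zeta_i(x)$ coming from \eqref{jump} does not depend on $p$. Hence
\eqref{layer} holds with
\[
\Xi=-(1-2\vartheta)|D_p|^{2s}\cP\phi_\vartheta+\frac{2^{2sj}}m\cP(\chi G),\qquad
e=-\p_z\vartheta\,\cP(\chi Gr_i)+p\,\p_x\psi,
\]
where $r_i$ is evaluated at $(x-p\tau_i,p)$. Summing over the slabs gives
$\sM=2^{-2sj}nw=m2^{-2sj}$.

The first part of $e$ is controlled by \eqref{L1}. In the slabs we have
$|\p_x\psi|\le w^{-C}$ independently of $w'$, because
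$\||D_p|^{2s}\phi\|_{L^\infty}\lesssim\|\phi\|_{C^2}$. We take $w'=w^{C'}$ with
$C'$ a large constant. Then $nw'\le1$, and the second part of $e$ contributes
at most $\delta^3$ to $\sE$. This choice also gives $Z\le4$ and
$\log\sR\lesssim\log(1/w)$.

{\bf Step 4: the cost.} Fix $i$ and a point $x$ with $\zeta_i(x)>0$. Then
$\kappa(x-p\tau_i,p)=1$ for \emph{every} $p$, so that
\[
|\phi_0|,\ |\phi_1|\le9\delta\,{\bf 1}_U .
\]
We have $\int_0^1ae^{-2a\vartheta(1-\vartheta)}d\vartheta\le2$ for all
$a\ge0$. By Plancherel's theorem,
\[
\int_{z_i}^{z_i+w'}\varrho\,\big\||D_p|^s\cP\phi_\vartheta\big\|_{L^2}^2dz
\le2\big(\|\phi_0\|_{L^2}^2+\|\phi_1\|_{L^2}^2\big)\lesssim\delta^2|U| .
\]
The supports of the $\zeta_i$ have total length at most $2nw=2m$. Therefore
$\psi$ and the first part of $\Xi$ contribute at most $C(m\delta^2|U|+\sM)$ to
$\sC$.

Since $G$ has mean zero, it has a periodic primitive of size at most
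$2^{-j}\|G\|_{L^2(0,1)}$ in $L^2(0,1)$. Thus
$\|\chi G\|_{H^{-1}}\lesssim2^{-j}\|G\|_{L^2(0,1)}$, and by interpolation
\[
\|\chi G\|_{H^{-s}}^2\lesssim2^{-2sj}\delta^2|U| .
\]
The second part of $\Xi$ then contributes at most $C\delta^2|U|/m$. The lemma
is proved.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop-layer}}

Put $\eta=j^{-2}$, $m=\eta^{-4}$ and $\delta=\eta^6$. For $\eta\le r\le1/2$,
let $H_r$ be the $1$-periodic function given by
\[
H_r(p)=h\Big(\frac pr\Big)\ \text{ on }[0,r],\qquad
H_r(p)=h\Big(\frac{p-r}{1-r}\Big)\ \text{ on }[r,1].
\]
It is smooth, since $h$ vanishes near the integers, and it has the same
distribution as $h$. Furthermore,
\[
H_{1/2}=h(2\,\cdot),\qquad\|H_\eta-h\|_{L^1(0,1)}\lesssim\eta,\qquad
|\p_rH_r|+|\p_pH_r|\lesssim\eta^{-1},\qquad|\p_p^2H_r|\lesssim\eta^{-2}.
\]
Choose $\eta=r_0<r_1<\dots=1/2$, with at most $C/(\eta\delta)$ steps, so that
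the functions $H^k(p)=H_{r_k}(2^jp)$ satisfy $|H^{k+1}-H^k|\le\delta$.

Take $\pi\in C_c^\infty(-1,1)$ with $\pi\ge0$ and $\sum_l\pi(\cdot-l)=1$. Let
$\Pi_l$ be a primitive of $\pi(\cdot/\delta-l)$. For $|l|\le1+1/\delta$ set
\[
G_{k,l}=\Pi_l(H^{k+1})-\Pi_l(H^k),\qquad H_{k,l}=H^k+\sum_{l'<l}G_{k,l'}.
\]
Then $\sum_lG_{k,l}=H^{k+1}-H^k$, and both $|G_{k,l}|$ and $|H_{k,l}-H^k|$ are
at most $\delta$. Each $G_{k,l}$ has mean zero, because $H^k$ and $H^{k+1}$ have
the same distribution. On its support, $|H^k-l\delta|\le2\delta$. So Lemma
\ref{lem-exch} applies with
\[
H=H_{k,l},\qquad G=G_{k,l},\qquad\bar h=l\delta,\qquad d=c\,2^{-j}\eta\delta,
\]
where $c$ is a small constant. The corresponding sets $U_{k,l}$ lie in
$\{|H^k-l\delta|\le7\delta\}$, and hence $\sum_l|U_{k,l}|\le15$.

We begin with a layer of thickness $1$ in which $\varrho=0$ and $\psi$ passes
affinely in $z$ from $\chi h_j$ to $\chi H^0$. Its error is $O(\eta)$. We then
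place the layers given by Lemma \ref{lem-exch} in the lexicographic order of
$(k,l)$. There are at most $C/(\eta\delta^2)$ of them. We finish with a layer
of thickness $1$ in which $\psi=\chi h_{j+1}$. Altogether,
\begin{gather*}
\sM\lesssim\frac{m2^{-2sj}}{\eta\delta^2}=\eta^{-17}2^{-2sj},\qquad
\sC\lesssim\frac{m\delta}\eta+\sM\lesssim\eta,\\
\sE\lesssim\eta+\frac1{\eta\sqrt m}+\frac\delta\eta\lesssim\eta,\qquad
\log\sR\lesssim2^j\eta^{-61}.
\end{gather*}
This proves Proposition \ref{prop-layer}.\qed

\section{Functional estimates in full space}\label{sec4}

A solution restricts to any shorter time interval, so we assume $T\le1/8$. We
identify $x_3$ with a point of $[-1/2,1/2)$, and we write $p=v_1/v_3$.

\subsection{The host density and the initial data}

Let
\[
V=\{1<v_3<2,\ |v_2|<1,\ 1/4<p<3/4\}\subset B_3,
\]
and fix a non-zero $a\in C_c^\infty(V)$ with $0\le a\le1$. There are three
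parameters, $\alpha,\lambda\in(0,1)$ and an integer $J\ge5$. The initial datum
is
\[
f_0(v)=\lambda\alpha\,a(v)\big(1+h_J(p)\big).
\]
Suppose that $f$ satisfies \eqref{apriori}. Then $F=f/\lambda$ satisfies
$\iint F\,dxdv\le C$ and $\iint F\log(F/\mu)\,dxdv\le C$. By the usual entropy
argument,
\[
\iint F(\la v\ra^2+|\log F|)\,dxdv\le C .
\]
Recall that $\gamma+2s<2$. So there is a bounded non-decreasing function
$\omega$ with $\omega(0+)=0$ such that $g_0=\nu f+\lambda\mu$ satisfies
\begin{equation}\label{mod}
\int_{\mathcal O}\Lambda_{g_0}(t,x)\,dx\le\lambda\,\omega(|\mathcal O|)
\qquad\text{for all }\mathcal O\subset\TT^3\text{ and a.e. }t .
\end{equation}
The function $\omega$ does not depend on $f,\rho,\alpha,\lambda$ or $J$. If
$\nu=0$, we take $\omega(\ell)=C\ell$.

We attach the index $j$ to the objects given by Proposition \ref{prop-layer}.
Let $n_j$ be the least positive integer such that $\ell_j=Z_j/n_j$ satisfies
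\begin{equation}\label{thin}
\ell_j\le2^{-j},\qquad\sR_j\,\omega(\ell_j)\le j^{-2}.
\end{equation}
Put $z_j=-\sum_{i\ge j}\ell_i$. For $j\ge J$ and $z_j\le x_3\le z_{j+1}$, define
\[
(\rho_-,e,\psi,\Xi)=(n_j\varrho_j,\ n_je_j,\ \psi_j,\ \Xi_j)
\quad\text{evaluated at }\big(n_j(x_3-z_j),\,n_jx_1,\,p\big).
\]
Set $\rho_-=0$ elsewhere. For $x_3<z_J$, set $\psi=\chi h_J$ and $e=\Xi=0$. The
scaling preserves mass, cost and error, and
\begin{equation}\label{psi}
v\cdot\nabla_x\psi=v_3(\rho_-\Xi+e)\qquad\text{for }x_3<0,\ v\in V .
\end{equation}

On the other side of the plane we place uniform layers. Let $r_k=2^{-k/(2s)}$
and $d_0=1/20$. For $k\ge1$, let $d_k$ be the largest power of $1/2$ with
\[
d_k\le d_{k-1}/6,\qquad\omega(2d_k)\le r_k^3 .
\]
Fix $0\le\zeta_+\in C_c^\infty(1/2,3)$ with $\zeta_+=1$ on $[1,2]$, and set
\[
\rho_+=\sum_{k\ge J}\frac{2^{-k}}{d_k}\,\zeta_+\Big(\frac{x_3}{d_k}\Big),\qquad
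\rho=\lambda+\rho_-+\rho_+ .
\]
Then $\rho$ is smooth outside $\{x_3=0\}$, and
$\|\rho\|_{L^1}\le\lambda+C/J$.

From now on, $f$ is any renormalized solution with defect measure for this
$\rho$ and $f_0$. We write $u=u_\lambda$ and $u_0=f_0/(\lambda+f_0)$. Equation
\eqref{ren} reads
\begin{equation}\label{ren2}
\p_tu+v\cdot\nabla_xu=\cS+Q(g_0,u)+(\rho_-+\rho_+)Q(\mu,u),
\end{equation}
where $\cS=\cG(g,u)+\fm_\lambda-u^2S*g$.

\begin{lemm}\label{lem-diss}
We have
\[
|\cS|\big([0,T)\times\TT^3\times B_6\big)\lesssim\alpha^2+\lambda+J^{-1},\qquad
\int_0^T\!\!\int_{\TT^3}\rho\,\cN(u)^2dxdt\lesssim1 .
\]
\end{lemm}

\begin{proof}
Test \eqref{ren} with $\Theta_0(t)\chi_2(v)$. Here $\chi_2\in C_c^\infty$
satisfies $0\le\chi_2\le1$ and $\chi_2=1$ on $B_6$, and $\Theta_0$ decreases
from $\Theta_0(0)=1$ and vanishes near $T$. We use $u\le f/\lambda$, the
conservation of mass and \eqref{Q1}. Letting $\Theta_0\uparrow1$, we find
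\begin{align*}
(\cG+\fm_\lambda)\big([0,T)\times\TT^3\times B_6\big)
&\le\iint\Big(\frac{f_0}\lambda-u_0\Big)dxdv+C\iint\Lambda_g\,dxdt\\
&\lesssim\alpha^2+\lambda+J^{-1}.
\end{align*}
The term $u^2S*g$ obeys the same bound, by \eqref{Q1}. The second estimate
follows from $\cG(g,u)\ge\rho\,\cG(\mu,u)$ and \eqref{Q2}.
\end{proof}

\subsection{Persistence of oscillations}

Fix a non-zero $0\le\Theta_1\in C_c^\infty(T/2,T)$. The amplitude
$\cA=\Theta_1(t-x_3/v_3)\,a(v)$ solves the free transport equation. With
$\Omega=(0,T)\times\TT^2$, set for $z<0$
\[
I(z)=\int_\Omega\int_V\big(v_3\,u\,\cA\,\psi\big)\big|_{x_3=z}\,dv\,dtdx_1dx_2 .
\]

\begin{lemm}\label{lem-left}
There are $c,C>0$ and $J_0$ such that, for $J\ge J_0$ and a.e. $z\in(z_J,0)$,
\[
I(z)\ge c\,\alpha-C\big(\alpha^2+J^{-1/2}+4^J\lambda\big).
\]
\end{lemm}

\begin{proof}
Take $J$ so large that $z_J>-T/2$. Let $\Theta_2(x_3)$ be smooth and
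non-increasing, equal to $1$ for $x_3\le z_J$, and equal to $0$ on
$[z',1/2)$ for some $z'<0$. For $t\ge0$, the function $\Phi=\cA\psi\Theta_2$ is
compactly supported in $\{t<T,\ -1/4<x_3<0\}$. It is Lipschitz together with
its $v$-derivatives. By mollification it is an admissible test function in
\eqref{ren2}. Using \eqref{psi}, we obtain
\[
\int(-\Theta_2')\,I\,dz=\iint u_0\Phi|_{t=0}\,dxdv+I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\la\cS,\Phi\ra,&I_2&=\iint\la Q(g_0,u),\Phi\ra\,dxdt,\\
I_3&=\iiint v_3u\cA\Theta_2\,e,&
I_4&=\iint\rho_-\Big(\la Q(\mu,u),\Phi\ra+\Theta_2\int v_3u\cA\,\Xi\,dv\Big)dxdt .
\end{align*}
At $t=0$, $\Phi$ is supported in $\{x_3\le-T/2\}$, where $\psi=h_J$ on $V$.
Since $u_0=f_0/\lambda+O(\alpha^2)$,
\[
\iint u_0\Phi|_{t=0}\,dxdv
=\alpha\Big(\int\Theta_1\Big)\int v_3a^2(h_J+h_J^2)\,dv+O(\alpha^2)
\ge c\alpha-C\alpha^2
\]
for large $J$. Here we used that $h_J\rightharpoonup0$ and
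$h_J^2\rightharpoonup\int_0^1h^2>0$.

Lemma \ref{lem-diss} and $|\psi|\le20$ give
$|I_1|\lesssim\alpha^2+\lambda+J^{-1}$. By \eqref{Q1}, \eqref{mod} and
\eqref{thin},
\[
|I_2|\lesssim\lambda\Big(4^J+\sum_{j\ge J}\sR_j\,\omega(\ell_j)\Big)
\lesssim4^J\lambda .
\]
Next, $|I_3|\lesssim\sum_{j\ge J}\sE_j\lesssim J^{-1}$.

The variables $(p,v_2,v_3)$ are smooth coordinates near $\overline V$. Hence
$\phi\mapsto\cA\,\phi(v_1/v_3)$ is bounded from $H^{\pm s}(\RR)$ to
$H^{\pm s}(\RR^3)$, uniformly in $(t,x)$. By \eqref{Q3}, the duality between
$H^s$ and $H^{-s}$, and Lemma \ref{lem-diss},
\[
|I_4|\lesssim\iint\rho_-\,\cN(u)\big(\|\psi\|_{H^s}+\|\Xi\|_{H^{-s}}\big)dxdt
\lesssim\Big(\sum_{j\ge J}\sC_j\Big)^{1/2}\lesssim J^{-1/2}.
\]
Since $-\Theta_2'$ is an arbitrary smooth probability density compactly
supported in $(z_J,0)$, the lemma follows.
\end{proof}

\subsection{Traces on the plane}

Write $u(z)$ for the restriction of $u$ to $x_3=z$, and let
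$\varphi\in C_c^\infty(\Omega\times\{v_3>0\})$. By \eqref{ren} and \eqref{Q1},
the derivative of $z\mapsto\int v_3u(z)\varphi$ is a measure, whose singular
part comes from $\fm_\lambda$ alone. So $u(z)$ has weak-$*$ limits $u^\pm$ on
$\Omega\times\{v_3>0\}$ as $z\to0\pm$ outside a null set, and
\begin{equation}\label{trace}
v_3(u^+-u^-)=\fm_\lambda|_{\{x_3=0\}}.
\end{equation}
The same holds for $u_{\lambda/2}$.

The layers $\rho_+$ prevent oscillations from leaving the plane. We prove this
by a blow-up argument, in the spirit of Vasseur's work on strong traces
\cite{Vas}.

\begin{lemm}\label{lem-right}
Along a subsequence,
$d_k^{-1}\int_{d_k}^{2d_k}\|u(z)-u^+\|_{L^1(\Omega\times V)}dz\to0$.
\end{lemm}

\begin{proof}
Take $a_1\in C_c^\infty(B_4\cap\{v_3>1/2\})$ with $a_1=1$ on $V$. We regard
$W=a_1u$ as a function of
\[
z=x_3,\qquad y=(t,x_1,x_2)\in\Omega,\qquad q=(1,v_1,v_2)/v_3,
\]
extended by zero to all $q\in\RR^3$. Let $W^+=a_1u^+$. Note that
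$\p_t+v\cdot\nabla_x=v_3(\p_z+q\cdot\nabla_y)$. By Lemma \ref{lem-diss},
\[
D_k:=\iint_{0<x_3<2d_k}\rho\,\cN(u)^2dxdt\to0 .
\]

Let $\varphi$ be a test function in $\{0<z<2d_k\}$ with
$|\p_q^\beta\varphi|\le r_k^{-|\beta|}$ for $|\beta|\le2$. We estimate the
three terms of \eqref{ren2}.
\begin{itemize}
\item The term $\cS$ contributes at most
$C|\cS|(\{0<x_3<2d_k,\ |v|\le4\})$, which tends to zero.
\item By \eqref{Q1} and \eqref{mod}, the term $Q(g_0,u)$ contributes at most
$Cr_k^{-2}\omega(2d_k)\le Cr_k$.
\item We have $\int_0^{2d_k}\rho_+dz\lesssim2^{-k}=r_k^{2s}$. By \eqref{Q3},
the last term contributes at most
$Cr_k^{-s}\iint_{0<x_3<2d_k}\rho_+\cN(u)\,dxdt\lesssim D_k^{1/2}$.
\end{itemize}
By the Hahn--Banach theorem, there are measures $m_{k,\beta}$, with total
variation tending to zero, such that
\begin{equation}\label{W1}
(\p_z+q\cdot\nabla_y)W=\sum_{|\beta|\le2}(r_k\p_q)^\beta m_{k,\beta}
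\qquad\text{in }\{0<z<2d_k\}.
\end{equation}
Moreover $\rho\ge r_k^{2s}/d_k$ for $d_k\le z\le2d_k$. Hence, for
$|q'|\le Rr_k$,
\begin{equation}\label{W2}
\frac1{d_k}\int_{d_k}^{2d_k}\!\!\iint|W(z,y,q+q')-W(z,y,q)|^2dqdydz\le C_RD_k .
\end{equation}

For $(y_0,q_0)$ in a compact subset $\mathcal K$ of $\Omega\times\RR^3$, set
\[
W_k(z,y,q)=W\big(d_kz,\ y_0+d_kzq_0+d_kr_ky,\ q_0+r_kq\big),\qquad0<z<2 .
\]
We integrate over $(y_0,q_0)\in\mathcal K$ and use \eqref{W1}, \eqref{W2} and
the continuity of translations in $L^1$. After extracting a subsequence, the
following holds for almost every $(y_0,q_0)$, on bounded sets of $y$, $q$ and
$q'$.
\begin{enumerate}
\item $(\p_z+q\cdot\nabla_y)W_k=\sum_{|\beta|\le2}\p_q^\beta\tilde m_{k,\beta}$,
with $\tilde m_{k,\beta}\to0$ in total variation on $0<z<2$.
\item The trace of $W_k$ at $z=0$ tends in $L^1$ to the constant
$c_0=W^+(y_0,q_0)$.
\item $W_k(z,y,q)-W_k(z,y,q')\to0$ in $L^2$ on $1<z<2$.
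\end{enumerate}
By (1) and (2), any weak-$*$ limit of $W_k$ solves the free transport equation
with data $c_0$, and so it equals $c_0$. By Lemma \ref{lem-av}, the averages of
$W_k$ in $q$ converge strongly. Then (3) gives $W_k\to c_0$ in
$L^1((1,2)\times B_1\times B_1)$.

We integrate this in $(y_0,q_0)$ by dominated convergence, and undo the
translations. This gives the convergence on compact subsets of
$\Omega\times\RR^3$, with a diagonal choice of subsequence. That is enough,
since $u$ is bounded.
\end{proof}

\section{Non-existence of renormalized solutions}\label{sec5}

\subsection{Proof of Theorem \ref{theo1}}

We choose $\alpha$ small, then $J$ large, then $\lambda$ small. We can arrange
that $\|\rho\|_{L^1}\le\varepsilon$ and $\|f_0\|_{C^k}\le\varepsilon$, and that
Lemma \ref{lem-left} gives
\begin{equation}\label{signal}
I(z)\ge c\alpha/2\qquad\text{for a.e. }z\in(z_J,0).
\end{equation}
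None of these choices depends on the solution.

Suppose that some solution satisfies
$(\fm_\lambda+\fm_{\lambda/2})(\{x_3=0\})=0$. Write
\[
\tilde u=u_{\lambda/2}=\Upsilon(u),\qquad\Upsilon(r)=\frac{2r}{1+r}.
\]
On $\Omega\times V$, \eqref{trace} gives $u^+=u^-$ and
$\tilde u^+=\tilde u^-$, while Lemma \ref{lem-right} gives
$\tilde u^+=\Upsilon(u^+)$. Therefore $\tilde u^-=\Upsilon(u^-)$. Since
$\Upsilon''\le-1/2$ on $[0,1]$,
\[
\tfrac14\big(u(z)-u^-\big)^2
\le\Upsilon(u^-)+\Upsilon'(u^-)\big(u(z)-u^-\big)-\tilde u(z).
\]
The right-hand side tends weakly to zero. Hence $u(z)\to u^-$ in
$L^2(\Omega\times V)$ as $z\to0-$ outside a null set.

For each $j\ge J$, choose $z'_j\in(z_{j+1}-1/n_j,\,z_{j+1})$ outside this null
set and outside the exceptional set in \eqref{signal}. At $x_3=z'_j$ we have
$\psi=h_{j+1}$ on $V$. Since $h_{j+1}\rightharpoonup0$, and since $u(z'_j)\cA$
converges strongly, we get $I(z'_j)\to0$. This contradicts \eqref{signal} and
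proves the theorem.\qed

\subsection{Proof of Theorem \ref{theo2}}

When $\nu=0$ we have $\omega(\ell)=C\ell$. Then \eqref{thin} gives
$n_j\lesssim2^j\sR_j^2$. On the $j$-th layer, therefore,
\[
\log(2+\rho)\lesssim\log(2+n_j\sR_j)\lesssim j^C2^j .
\]
Also $d_k\ge c^k$ for some $c>0$, so that $\log(2+\rho)\lesssim k$ on the
$k$-th layer of $\rho_+$. For $r<2s$ it follows that
\[
\int\rho\log^r(2+\rho)\,dx
\lesssim1+\sum_jj^{C}2^{-2sj}\,2^{rj}+\sum_kk^r2^{-k}<\infty .
\]
The existence statement is Lemma \ref{lem-ex} below. By Theorem \ref{theo1},
the defect measure of that solution is not zero.\qed

\section{Appendix}

We prove existence for the linear Boltzmann equation. The argument is a simple
case of the compactness method of \cite{AV02}.

\begin{lemm}\label{lem-ex}
Assume \eqref{hypB} and $\nu=0$. Let $\rho\in L^1(\TT^3)$ with $\inf\rho>0$,
and let $0\le f_0\le C_0\mu$. Then \eqref{eq} has a renormalized solution with
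defect measure such that $f\le C_0\mu$. It is an almost everywhere limit of
solutions of the equations with $B_k=\min(B,k)$ and $\rho_k=\min(\rho,k)$.
\end{lemm}

\begin{proof}
With $f_k=\mu F_k$, the truncated equation is
\[
(\p_t+v\cdot\nabla_x)F_k=\rho_k\iint B_k\,\mu_*(F_k'-F_k)\,d\sigma dv_* .
\]
The right-hand side is given by a bounded Markov generator, symmetric in
$L^2(\mu\,dv)$. So there is a unique solution with $0\le F_k\le C_0$. It
satisfies \eqref{apriori} and
\begin{equation}\label{en}
\int_0^T\!\!\int\rho_k\iiint B_k\,\mu\mu_*(F_k'-F_k)^2\le C,
\end{equation}
where from now on constants may depend on $C_0$ and $\rho$. By the chain rule,
it also satisfies \eqref{ren}, with $B_k$ and $\rho_k$ and with no defect.

Extract a subsequence such that $F_k\to F$ weak-$*$, and put $E_k=F_k-F$. The
kernel $B_k\le B$ depends only on $|v-v_*|$ and $\theta$, so the bound
\eqref{Q1} on $Q$ holds uniformly in $k$. By Lemma \ref{lem-av} and density,
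$\int E_k\phi\,dv\to0$ in $L^1_{t,x}$ for every $\phi\in L^1(\RR^3)$.

Fix $l$. By \eqref{en}, $\inf\rho>0$ and weak lower semicontinuity,
\[
\int_0^T\!\!\int\iiint B_l\,\mu\mu_*(E_k'-E_k)^2\le C\qquad\text{for }k\ge l,
\]
with $C$ independent of $l$. For fixed $v$ and $\sigma$, the map
$v_*\mapsto v'$ has Jacobian $(1-\cos\theta)/8>0$. Hence, for each $v$, the
integral $\iint B_l\mu_*E_k'\,d\sigma dv_*$ is an average of $E_k$ against an
$L^1$ weight. So the cross term in the square tends to zero, and
\[
\limsup_{k\to\infty}\iiint\mu\,\mathsf n_l(v)\,E_k^2\,dvdxdt\le C,\qquad
\mathsf n_l=\iint B_l\,\mu_*\,d\sigma dv_* .
\]
Now $\mathsf n_l\uparrow\infty$ pointwise, and $E_k$ is bounded. Thus
$E_k\to0$ in $L^2(\mu\,dvdxdt)$, and almost everywhere along a subsequence.

We pass to the limit in \eqref{apriori} by dominated convergence. The same
applies to every term of \eqref{ren} except $\cG$. The required domination is
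given by the two bounds in the proof of \eqref{Q1}. For the term
$\iint B_k(\mu'_*-\mu_*)\,d\sigma dv_*$, they are used with $\varphi=\mu$ and
with the roles of $v$ and $v_*$ exchanged. The equation then shows that the
non-negative terms $\cG$ converge to a Radon measure. By Fatou's lemma, this
measure dominates $\cG(\rho\mu,u)$. The difference is $\fm_\lambda$.
\end{proof}

\end{document}
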